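\documentclass[prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Independence of temperature, pressure, and chemical potential in the dipolar gas: the Gibbs-Duhem equation fails at every state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have indicated that a polarized dipolar gas under a piston violates the Gibbs-Duhem equation.
We prove that, for hard-core dipoles with classical, Bose, or Fermi statistics, the equation fails at every temperature $T>0$ and every chemical potential $\mu$.
The replica energy, which measures the violation, is obtained exactly as a quadratic form of the density profile.
At fixed $T$ and $\mu$, the pressure $P$ strictly increases with the volume when the piston moves along the polarization, and strictly decreases when it moves across it.
The magnitude of the slope has a lower bound that does not involve the equation of state.
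Thus $T$, $P$, and $\mu$ are independent variables in an extensive system.
When all three are imposed by reservoirs, a transverse piston has a unique stable position throughout a window of pressures, whereas an axial piston has none.
\end{abstract}
\maketitle

A simple additive fluid has only two independent intensive variables.
Once $T$ and $\mu$ are given, its pressure is the same in every large container, and this is the content of the Gibbs-Duhem equation.
Without additivity the equation is replaced by
\begin{equation}
SdT-VdP+Nd\mu=-d\mathcal{E},\qquad \mathcal{E}=U-TS+PV-\mu N,
\label{eq:GD}
\end{equation}
where $\mathcal{E}$ is the replica energy~\cite{Hill,Latella2015}.
Since eq.~(\ref{eq:GD}) is an identity, the physical question is whether $\mathcal{E}$ really varies, and how.
If it does, the system may be able to equilibrate under completely open conditions, with $T$, $P$, and $\mu$ all fixed from outside.
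Such equilibria are known for mean-field models~\cite{Latella2017,Campa2019} and for small or confined systems~\cite{Hill,Latella2021}.

Mori~\cite{Mori} argued that $\mathcal{E}$ can be nonzero even in an extensive system, because the thermodynamic functions may depend on the shape of the container and a piston changes that shape.
He expressed $\mathcal{E}$ through an undetermined force conjugate to the shape, observed the violation in simulations of up to 200 classical polarized dipoles, and expected it to survive in quantum gases.
Zwerger~\cite{Zwerger} later described dipolar quantum fluids in terms of a uniaxial tension, for which he derived virial relations.
To our knowledge, it has not been proved that the violation persists in the thermodynamic limit, and the dependence of $P$ on $V$ at fixed $T$ and $\mu$ has not been determined.
Rigorous work has concentrated on the free energy itself, in zero field~\cite{Griffiths,BGW}, with a prescribed flux through the boundary~\cite{PenroseSmith}, and recently for classical lattice dipoles in ellipsoids in an applied field~\cite{Jiang}.
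These results do not cover a polarized fluid in a cylinder, where the density is not uniform.

The purpose of this paper is to settle these questions for the dipolar gas, with no restriction to low density or high temperature.
Our results are statements (ii)--(iv) below.
The central one is (iii), which says that the grand potential is strictly concave or strictly convex in the position of the piston, depending only on the direction of its motion.
We first derive these statements from a variational formula (i), and then prove that formula from the Hamiltonian.

We begin by fixing the model.
The particles have unit mass and a unit dipole moment $\bm{e}$ along the $z$-axis, and
\begin{equation}
H=\sum_i\frac{\bm{p}_i^2}{2}+\sum_{i<j}\left[\frac{1-3\cos^2\theta_{ij}}{r_{ij}^3}+u(\bm{r}_{ij})\right],\qquad r_{ij}>a,
\label{eq:H}
\end{equation}
where $\theta_{ij}$ is the angle between $\bm{r}_{ij}$ and $\bm{e}$.
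Here $u$ is any bounded even potential of finite range, and $u=0$ is the model of Ref.~\cite{Mori}.
The particles are classical, or they are spinless bosons or fermions with Dirichlet conditions at the walls and the hard cores.
The container is $L\Omega$, where $\Omega$ is a bounded open set whose boundary has zero volume.
With $\Xi$ the grand partition function at $T=1/\beta>0$, we put $J_L=TL^{-3}\ln\Xi$.
We also write $\rho_0=6/(\pi a^3)$, and $\|\cdot\|$ is the $L^2(\mathbb{R}^3)$ norm.

Let $\mathcal{K}$ be the operator that multiplies the Fourier transform by $4\pi k_z^2/k^2$.
It satisfies $0\le\mathcal{K}\le4\pi$, and away from the diagonal its kernel is the dipolar potential in eq.~(\ref{eq:H}).
The field energy $E[m]=\frac12\int m\,\mathcal{K}m$ of a magnetization $m\bm{e}$ obeys the two classical principles of magnetostatics~\cite{Brown},
\begin{equation}
E[m]=\max_{\phi}\left\{\int m\,\partial_z\phi-\frac{\|\nabla\phi\|^2}{8\pi}\right\}
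=\min_{\nabla\cdot\bm{b}=0}\frac{\|\bm{b}+4\pi m\bm{e}\|^2}{8\pi}.
\label{eq:principles}
\end{equation}
The optimizers are $\phi=-\partial_z(m*|\bm{r}|^{-1})$ and $\bm{b}=\nabla\phi-4\pi m\bm{e}$, and $\partial_z\phi=\mathcal{K}m$.

Given a convex function $p(\mu)\ge0$ with slope in $[0,\rho_0]$, let $f(\rho)=\sup_{\mu}[\mu\rho-p(\mu)]$.
For densities $0\le\rho\le\rho_0$ supported in $\Omega$, and for potentials with $\|\nabla\phi\|<\infty$, we define
\begin{equation}
W[\rho]=\int_\Omega[\mu\rho-f(\rho)]-E[\rho],\qquad
\Phi[\phi]=\int_\Omega p(\mu-\partial_z\phi)+\frac{\|\nabla\phi\|^2}{8\pi}.
\end{equation}
The functional $W$ is weakly upper semicontinuous, and it is strictly concave because $k_z^2/k^2>0$ almost everywhere.
It therefore has a unique maximizer $\rho_*$, whose potential we call $\phi_*$.
Comparison with $\rho_*+\epsilon(\rho-\rho_*)$ for small $\epsilon$ shows that $\rho_*$ remains a maximizer when $E$ is replaced by its tangent at $\rho_*$.
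This means
\begin{equation}
W[\rho]\le W[\rho_*]-E[\rho-\rho_*].
\label{eq:stab}
\end{equation}
Maximizing the linearized functional point by point gives $W[\rho_*]=\Phi[\phi_*]$.
Since eq.~(\ref{eq:principles}) implies $W[\rho]\le\Phi[\phi]$ for all $\rho$ and $\phi$, we have $\max W=\min\Phi$.
Equation~(\ref{eq:stab}) also yields a perturbation rule.
If a functional $Y$ satisfies $|Y[\rho]-Y[\rho_*]|\le CE[\rho-\rho_*]^{1/2}$, then
\begin{equation}
\max_\rho\,(W+\epsilon Y)=W[\rho_*]+\epsilon Y[\rho_*]+O(\epsilon^2).
\label{eq:pert}
\end{equation}

The link with the particles is the following statement, whose form was anticipated in Ref.~\cite{BGW}.

\textit{(i) For each $T>0$ there is a function $p$ of the above kind, independent of $\Omega$, such that for every $\mu$}
\begin{equation}
J(\Omega)\equiv\lim_{L\to\infty}J_L=\max_\rho W[\rho]=\min_\phi\Phi[\phi].
\label{eq:var}
\end{equation}
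\textit{The mean density profile converges weakly to $\rho_*$, and $N\equiv\int\rho_*>0$.}

From now on extensive quantities are measured per $L^3$, so that $V=|\Omega|$ and $-J$ is the grand potential.
The pressure is defined by the reversible work, $P=dJ/dV$ at fixed $T$ and $\mu$ along the chosen family of containers, and $\mathcal{E}=PV-J$.
Under a uniform dilation $J$ is proportional to $V$, so $P=J/V$ and $\mathcal{E}=0$.
This is the fixed-shape case of Ref.~\cite{Mori}.
A piston instead stretches the container in one direction.

\textit{(ii) Let any container be stretched along a unit vector $\bm{n}$ by the map $R_\epsilon\bm{r}=\bm{r}+\epsilon(\bm{n}\cdot\bm{r})\bm{n}$. Then $J$ is differentiable at $\epsilon=0$, and the replica energy is}
\begin{equation}
\mathcal{E}_{\bm{n}}=4\pi\int\frac{d^3k}{(2\pi)^3}\,\tau_{\bm{n}}\,|\tilde\rho_*(\bm{k})|^2,\qquad
\tau_{\bm{n}}=\hat{k}_z(\bm{n}\cdot\hat{\bm{k}})\left[n_z-\hat{k}_z(\bm{n}\cdot\hat{\bm{k}})\right],
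\label{eq:replica}
\end{equation}
\textit{where $\hat{\bm{k}}=\bm{k}/k$ and the tilde denotes the Fourier transform. It is strictly positive for $\bm{n}\parallel\bm{e}$ and strictly negative for $\bm{n}\perp\bm{e}$, and its values for three orthogonal directions add up to zero.}

To see this, write the density in $R_\epsilon\Omega$ as $\rho(R_\epsilon^{-1}\bm{r})$.
Then $J(R_\epsilon\Omega)/(1+\epsilon)$ is the maximum of $W$ on $\Omega$, with the factor $\hat{k}_z^2$ in $E$ replaced by
\begin{equation}
\frac{(R_\epsilon^{-1}\bm{k})_z^2}{|R_\epsilon^{-1}\bm{k}|^2}=\hat{k}_z^2-2\epsilon\tau_{\bm{n}}+O(\epsilon^2),
\end{equation}
uniformly in $\bm{k}$.
Let $Y[\rho]$ be the quadratic form in eq.~(\ref{eq:replica}).
Since $|\tau_{\bm{n}}|\le|\hat{k}_z|$, the Schwarz inequality shows that eq.~(\ref{eq:pert}) applies.
Hence $PV=dJ/d\epsilon=J+Y[\rho_*]$.
The remaining claims follow from $\rho_*\neq0$ and from the form of $\tau_{\bm{n}}$: it equals $\hat{k}_z^2(1-\hat{k}_z^2)$ in the parallel case and $-\hat{k}_z^2(\bm{n}\cdot\hat{\bm{k}})^2$ in the perpendicular case, and it sums to zero over an orthonormal basis.

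Equation~(\ref{eq:replica}) identifies the shape force of Ref.~\cite{Mori} with the anisotropic part of the integrated magnetostatic stress~\cite{LL}.
Short-range correlations and quantum statistics enter only through $\rho_*$.
In a ball, $\mathcal{K}1_\Omega=4\pi/3$ inside $\Omega$, so $\rho_*$ is uniform, and an angular average gives
\begin{equation}
\mathcal{E}_{\bm{n}}=\frac{4\pi}{15}\,(3n_z^2-1)\,\frac{N^2}{V}
\label{eq:ball}
\end{equation}
at every temperature and density.

A nonzero $\mathcal{E}$ does not yet make $T$, $P$, and $\mu$ independent, since it is $d\mathcal{E}$ that appears in eq.~(\ref{eq:GD}).
We therefore turn to the second derivative of $J$.
Let $\Omega$ be a right cylinder of length $t$ with axis $\bm{n}$ and an arbitrary cross section of area $A$, so that $V=At$.
Let $D$ be the supremum of the distances between points of $\Omega$.
We put $\sigma=+1$ for an axial piston, $\bm{n}\parallel\bm{e}$, and $\sigma=-1$ for a transverse piston, $\bm{n}\perp\bm{e}$.

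\textit{(iii) There is an absolute constant $c>0$ such that, for all $T>0$, all $\mu$, and $0<h<t$,}
\begin{equation}
\sigma\left[J(t+h)+J(t-h)-2J(t)\right]\ge c\,\frac{N^2h^2}{D^5},
\label{eq:second}
\end{equation}
\textit{where $N$ and $D$ refer to length $t$. Consequently $P$ and $\mathcal{E}$ are strictly monotone in $V$ at fixed $T$ and $\mu$, with}
\begin{equation}
\frac{\sigma}{V}\left(\frac{\partial\mathcal{E}}{\partial V}\right)_{T,\mu}
=\sigma\left(\frac{\partial P}{\partial V}\right)_{T,\mu}\ge\frac{c\,N^2}{A^2D^5}.
\label{eq:main}
\end{equation}
\textit{The inequality holds almost everywhere, and in integrated form on every interval of volumes.}

The proof cuts the equilibrium state by a plane and reflects each piece.
Reflections have been used to prove the symmetry of minimizers~\cite{Lopes} and to find the sign of Casimir forces~\cite{KK,Bachas}.
The additional step here is to repair the reflected field far outside the gas, where the equation of state plays no role.

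Choose coordinates $(\xi,y,w)$ with the origin in $\Omega$, such that $\xi$ runs along the axis and $|\xi|<t/2$ in $\Omega$.
In the axial case $\xi=z$, and in the transverse case we take $y=z$.
In both cases $E$ is invariant under $\xi\to-\xi$, so $\rho_*$ is even in $\xi$ by uniqueness.
We cut at $\xi=d\equiv h/2$.
Joining the part $\xi<d$ of $\Omega$ to its mirror image in this plane gives a cylinder of length $t+h$, and the part $\xi>d$ similarly gives one of length $t-h$.

Fix a smooth radial function $\psi_0\ge0$, not identically zero, supported in the unit ball.
Put $\psi(\bm{r})=\psi_0((\bm{r}-\bm{r}_0)/D)$ with $\bm{r}_0=(d,6D,0)$.
Its support meets none of the three cylinders.
With $G=\rho_**|\bm{r}|^{-1}$, so that $\phi_*=-\partial_zG$, define
\begin{equation}
I=\int_{\xi=d}\psi\,\partial_\xi\partial_yG\;dy\,dw .
\end{equation}
We first bound $I$ from below.
On the cutting plane,
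\begin{equation}
\partial_\xi\partial_yG=3\int\rho_*(\bm{r}')\,(y-y')\,F(d-\xi')\,d^3r',\qquad
F(\zeta)=\frac{\zeta}{(\lambda^2+\zeta^2)^{5/2}},
\end{equation}
where $\lambda^2=(y-y')^2+(w-w')^2$.
On the support of $\psi$ we have $y-y'\ge4D$ and $4D\le\lambda\le9D$.
Because $\rho_*$ is even in $\xi'$ and $F$ is odd, $F(d-\xi')$ may be replaced by $\frac12\int_{\xi'-d}^{\xi'+d}F'(\zeta)d\zeta$.
In this integral $|\zeta|\le t\le D$, so
\begin{equation}
F'(\zeta)=\frac{\lambda^2-4\zeta^2}{(\lambda^2+\zeta^2)^{7/2}}\ge\frac{12}{82^{7/2}D^5}.
\end{equation}
Since $\rho_*\ge0$, it follows that $I\ge c'Nd/D^2$ with an absolute constant $c'>0$.
As $\|\nabla\psi\|^2=D\|\nabla\psi_0\|^2$, we obtain
\begin{equation}
\Delta\equiv\frac{I^2}{2\pi\|\nabla\psi\|^2}\ge c\,\frac{N^2h^2}{D^5}.
\label{eq:Delta}
\end{equation}

For the transverse piston we use $J=\min\Phi$.
Let $\phi_+$ and $\phi_-$ be the even reflections of $\phi_*$ from $\xi<d$ and from $\xi>d$.
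They are trial potentials for the lengths $t\pm h$.
The reflection commutes with $\partial_z$, so
\begin{equation}
\Phi_{t+h}[\phi_+]+\Phi_{t-h}[\phi_-]=2J(t).
\end{equation}
Since $\phi_*$ is harmonic on the support of $\psi$, Green's formula gives
\begin{equation}
\int\nabla\phi_+\cdot\nabla\psi=2\int_{\xi=d}\psi\,\partial_\xi\phi_*=-2I .
\end{equation}
Adding $\epsilon\psi$ to $\phi_+$ changes only the gradient term of $\Phi$, and the best $\epsilon$ lowers it by $(2I)^2/(8\pi\|\nabla\psi\|^2)=\Delta$.
Thus $J(t+h)+J(t-h)\le2J(t)-\Delta$.

For the axial piston we use $J=\max W$ and the second principle in eq.~(\ref{eq:principles}).
Let $\rho_\pm$ be the two even reflections of $\rho_*$.
Reflect $\bm{b}=\nabla\phi_*-4\pi\rho_*\bm{e}$ so that its $\xi$-component is even and its other components are odd.
The normal component has no jump, so the resulting fields $\bm{b}_\pm$ are divergence free.
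With $\bm{h}_\pm=\bm{b}_\pm+4\pi\rho_\pm\bm{e}$, we have
\begin{equation}
E[\rho_+]+E[\rho_-]\le\frac{\|\bm{h}_+\|^2+\|\bm{h}_-\|^2}{8\pi}=2E[\rho_*].
\label{eq:axial}
\end{equation}
The field $\bm{X}$ with components $(X_\xi,X_y,X_w)=(-\partial_y\psi,\partial_\xi\psi,0)$ is divergence free and has the same parity as $\bm{h}_+$.
It satisfies $\|\bm{X}\|\le\|\nabla\psi\|$ and
\begin{equation}
\int\bm{h}_+\cdot\bm{X}=2\int_{\xi=d}\phi_*X_\xi=2\int_{\xi=d}\psi\,\partial_y\phi_*=-2I .
\end{equation}
Adding the best multiple of $\bm{X}$ to $\bm{b}_+$ therefore improves the bound (\ref{eq:axial}) by at least $\Delta$.
The local terms of $W$ for $\rho_+$ and $\rho_-$ add up to twice that for $\rho_*$.
Thus $J(t+h)+J(t-h)\ge2J(t)+\Delta$.

Together with eq.~(\ref{eq:Delta}), this proves eq.~(\ref{eq:second}).
By (ii), $J(t)$ is differentiable, so $\sigma J$ is strictly convex.
A convex function has a second derivative almost everywhere, and the increment of its first derivative is at least the integral of the second.
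Equation~(\ref{eq:main}) now follows from $P=J'/A$ and $d\mathcal{E}=VdP$.

The right-hand side of eq.~(\ref{eq:main}) contains neither $T$, $a$, $u$, nor $\hbar$, and no smoothness of $p$ was needed.
In particular, the bound remains valid when phases coexist.
Apart from the constant, it is the best possible for general convex $p$.
Indeed, take an axial piston with $p=\rho_0\max(\mu,0)$ and $\mu>4\pi\rho_0$.
Then $\rho_*=\rho_0$, the only nonlinear term in $J(t)$ is the Coulomb attraction of the two end faces, and $J''\simeq2N^2/t^5$ for large $t$.

We can also find the range swept by the pressure.
Define $p_\nu=\max_\rho[\mu\rho-f(\rho)-2\pi\nu\rho^2]$, so that $p_0=p(\mu)$.
Rescale the cylinder to unit length, and let $\mathcal{K}_t$ be the rescaled operator.
Suppose that $\mathcal{K}_t1_\Omega\to4\pi\nu$ in $L^2(\Omega)$.
Then $J/V\to p_\nu$: the lower bound follows by inserting in $W$ the constant density that defines $p_\nu$, and the upper bound by replacing $E$ with its tangent at that density.
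As $t\to0$, the multiplier of $\mathcal{K}_t$ tends almost everywhere to $4\pi n_z^2$, so $\nu=n_z^2$.
As $t\to\infty$, it tends to $4\pi(\bm{e}\cdot\bm{k}_\perp)^2/k_\perp^2$, where $\bm{k}_\perp$ is the part of $\bm{k}$ normal to $\bm{n}$.
This gives $\nu=0$ for an axial piston, and $\nu=(1-n_z^2)/2$ for a circular cross section.

For a convex or concave $J$ with $J(0)=0$, the quantities $P$ and $J/V$ have the same limits at both ends.
Hence the axial pressure rises strictly from $p_1$ to $p_0$ as $t$ goes from $0$ to $\infty$.
The transverse pressure falls strictly from $p_0$ to a limit $P_\infty\ge p_1$, which equals $p_{1/2}$ for a circular cross section.
The restriction on the direction in (iii) cannot be dropped.
For a circular cylinder with $n_z^2=1/3$, both limits of $J/V$ equal $p_{1/3}$, so $P$ cannot be strictly monotone.

Now let the piston move freely between stops $0<t_1<t_2$ under an external pressure $P_{\rm ex}$.
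In this completely open ensemble~\cite{Latella2017}, its position has the probability density proportional to $\Xi(t)e^{-\beta P_{\rm ex}AtL^3}$.

\textit{(iv) For a transverse piston and any $P_\infty<P_{\rm ex}<p_0$, there is exactly one length $t_*$ with $P(t_*)=P_{\rm ex}$. If the stops enclose $t_*$, the probability of any fixed deviation from $t_*$ is exponentially small in $L^3$, and the free energy of the ensemble tends to $\mathcal{E}<0$. An axial piston is found at the stops for every $P_{\rm ex}$, and it jumps from one to the other at $P_{\rm ex}=[J(t_2)-J(t_1)]/[A(t_2-t_1)]$.}

Indeed, $J_L(t)$ is nondecreasing in $t$ and its limit is continuous, so the convergence is uniform on $[t_1,t_2]$.
By Laplace's method the distribution concentrates on the minimizers of $P_{\rm ex}At-J(t)$.
By (iii), this function is strictly convex in the transverse case and strictly concave in the axial case, which proves (iv).
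Thus every grand canonical state can be realized under completely open conditions with a transverse piston, and none can be realized between the stops with an axial one.

It remains to prove (i) from eq.~(\ref{eq:H}).
We use a block decomposition in the spirit of Ref.~\cite{LP}.
Removing the uniform mode, and arranging coexisting phases so that they create no field, are ideas also used for lattice dipoles in Ref.~\cite{Jiang}.
Below, $C$ denotes constants independent of $L$ and of all the auxiliary parameters.

Following Onsager~\cite{Onsager}, we spread each dipole uniformly over a ball of diameter $a$.
The resulting density $m$ satisfies $0\le m\le\rho_0$.
By Newton's theorem the dipolar energy is exactly $E[m]$ minus $4/a^3$ per particle.
Hence $H=H_0+E[m]$, where $H_0$ contains the kinetic energy, the hard core, $u$, and this constant.
All potential energies are at most $C$ per particle in absolute value.
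Moreover, a cell of diameter less than $a$ holds at most one particle.
Decoupling such cells, by Neumann bracketing in the quantum case, bounds $\ln\Xi$ by $Ce^{\beta\mu}$ times the number of cells that cover the container.
We call this the cell bound.

Take nested cubic grids of spacings $\ell=2^{n^2}$ and $s=2^{(n-1)^2}$ with $n$ large, and let $\Pi_\ell$ and $\Pi_s$ average over their cubes.
We call the $\ell$-cubes blocks and write
\begin{equation}
m=m_1+m_2+m_3,\qquad m_1=\Pi_\ell m,\quad m_2=(\Pi_s-\Pi_\ell)m,\quad m_3=(1-\Pi_s)m .
\end{equation}
If $m$ is supported in a union $\Lambda$ of blocks $B$, then for every $\delta>0$
\begin{equation}
\Big|E[m]-E[m_1]-\sum_BE[m_31_B]\Big|\le\frac{\|m_2\|^2}{\delta}+C\left[\delta+(s/\ell)^{1/3}\right]|\Lambda| .
\label{eq:block}
\end{equation}
To check this, note that dropping $m_2$ changes $E$ by at most $4\pi\|m_2\|\|m\|\le\|m_2\|^2/\delta+C\delta|\Lambda|$.
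What remains is
\begin{equation}
\sum_B\int_Bm_3\,\eta_B,\qquad \eta_B=\mathcal{K}m_1+\tfrac12\mathcal{K}(m_31_{B^c}),
\end{equation}
and $\sum_B\int_B\eta_B^2\le C|\Lambda|$ because $\mathcal{K}$ is bounded.
By the Schwarz inequality, the $s$-cubes within a distance $r\ge s$ of the block faces contribute at most $C(r/\ell)^{1/2}|\Lambda|$.
On the other $s$-cubes $|\nabla\eta_B|\le C/r$, because the sources of $\eta_B$ are bounded dipole densities outside $B$ and, $m_1$ being constant in $B$, bounded charges on two faces of $B$.
Since $m_3$ has zero mean on each $s$-cube, these cubes contribute at most $C(s/r)|\Lambda|$.
The choice $r=s^{2/3}\ell^{1/3}$ gives eq.~(\ref{eq:block}).

For particles confined to a single block $B$, at a distance greater than $a$ from its faces, define
\begin{equation}
H_B=H_0+E[m_3]+\|m_2\|^2/\delta,\qquad
p_{n,\delta}(\mu)=T\ell^{-3}\ln\mathrm{Tr}\,e^{-\beta(H_B-\mu N_B)} .
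\end{equation}
These functions are convex with slope in $[0,\rho_0]$, and the cell bound gives $0\le p_{n,\delta}\le Ce^{\beta\mu}$.
By the Arzel\`a-Ascoli theorem and a diagonal argument, there is a subsequence of $n$ along which they converge locally uniformly for each $\delta=1,1/2,1/3,\dots$.
The limits decrease as $\delta\to0$, and we define $p$ as their limit.
The uniform bound on the slopes makes both convergences uniform after division by $1+\mu^2$.
Since the minimizers of $\Phi$ obey $\|\partial_z\phi_*\|\le4\pi\rho_0|\Omega|^{1/2}$, the values $\min\Phi$ converge as well.

We first bound $J_L$ from below.
Let $\mathcal{F}(N_B)$ be the canonical free energy of $H_B$, and let $\bar f$ be the convex hull of its finite values $\mathcal{F}(N_B)/\ell^3$, regarded as a function of $N_B/\ell^3$.
A block admits at most $1+\rho_0\ell^3$ particle numbers, so the Legendre transform of $\bar f$ differs from $p_{n,\delta}$ by $O(\ell^{-3}\ln\ell)$.
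Let $\bar\rho$ maximize the functional $\bar W$ built from $\bar f$.

Group the blocks into columns $Q$ of $M$ blocks stacked along $z$, and keep the columns contained in $L\Omega$.
Let $\rho_Q$ be the average of $\bar\rho(\bm{r}/L)$ over $Q$.
Choose independent random integers $N_Q$ such that $N_Q$ has mean $\ell^3\rho_Q$ and $\mathcal{F}(N_Q)$ has mean $\ell^3\bar f(\rho_Q)$.
This is possible by the definition of the convex hull.
Put every block of $Q$ in its canonical state with $N_Q$ particles.
For each choice of the $N_Q$, the Gibbs variational principle and eq.~(\ref{eq:block}) give
\begin{equation}
T\ln\Xi\ge\sum_QM\left[\mu N_Q-\mathcal{F}(N_Q)\right]-E[m_1]-C\left[\delta+(s/\ell)^{1/3}+\ell^{-1}\right]L^3,
\end{equation}
where $m_1=\sum_QN_Q\ell^{-3}1_Q$, and the term $\ell^{-1}$ accounts for $u$ between different blocks.

We average this inequality over the $N_Q$.
By independence, the mean of $E[m_1]$ exceeds $E[\sum_Q\rho_Q1_Q]$ by at most $\rho_0^2\sum_QE[1_Q]$.
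A column carries charges only on its two end faces, so $E[1_Q]\le C\ell^3$ and the excess is at most $CL^3/M$.
As $L\to\infty$, the rescaled profile $\sum_Q\rho_Q1_Q$ converges to $\bar\rho$ in $L^2$, and Jensen's inequality handles $\bar f$.
Letting $M\to\infty$, we obtain
\begin{equation}
\liminf_{L\to\infty}J_L\ge\max\bar W-C\left[\delta+(s/\ell)^{1/3}+\ell^{-1}\right].
\end{equation}
Taking $n\to\infty$ along the subsequence and then $\delta\to0$ gives $\liminf J_L\ge\min\Phi$.

For the upper bound, let $\Gamma$ be the Gibbs state.
Fix $\delta$, a smooth compactly supported $\phi$, and $q$ distinct values of $n$ from the subsequence.
The corresponding projections $\Pi_s-\Pi_\ell$ are mutually orthogonal.
Therefore, for each $L$, one of these values satisfies
\begin{equation}
\langle\|m_2\|^2\rangle\le\langle\|m\|^2\rangle/q\le CL^3/q,
\label{eq:pigeon}
\end{equation}
and we work with that value.

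We split $\Gamma$ by localization in Fock space~\cite{HLS,Lewin}.
For smooth real functions with $\sum_j\chi_j^2=1$, the second quantization of the isometry $\varphi\mapsto(\chi_j\varphi)_j$ maps $\Gamma$ to a state of several species, whose marginals $\Gamma_j$ have three properties.
Their entropies satisfy $S(\Gamma)\le\sum_jS(\Gamma_j)$.
Their kinetic energies add up to that of $\Gamma$ plus $\frac{\hbar^2}{2}\langle\sum_{i,j}|\nabla\chi_j(\bm{r}_i)|^2\rangle$.
The positions are jointly distributed as if each particle of $\Gamma$ independently received the label $j$ with probability $\chi_j(\bm{r}_i)^2$, and the hard-core condition is preserved.

For each block meeting $L\Omega$, we take a function $\chi_B$ that is supported in the allowed region of $H_B$ and equals one at distances greater than $\sqrt\ell$ from the faces.
One further function $\chi_0$ covers the corridors, and we can arrange $\sum_j|\nabla\chi_j|^2\le C/\ell$.
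For classical particles we use indicator functions instead, and need only the subadditivity of entropy.

The corridors have volume at most $CL^3\ell^{-1/2}$.
By the cell bound, $TS(\Gamma_0)$ minus the kinetic energy of $\Gamma_0$ is at most $CL^3\ell^{-1/2}$.
Deleting the corridor particles changes $m$ by a function of squared norm at most $CL^3\ell^{-1/2}$.
It therefore changes the potential energy and the chemical potential term by at most $CL^3\ell^{-1/4}$, and eq.~(\ref{eq:pigeon}) survives with $q^{-1}$ replaced by $q^{-1}+\ell^{-1/2}$.

We apply eq.~(\ref{eq:block}) to the remaining particles.
We bound $E[m_1]$ from below by the first principle in eq.~(\ref{eq:principles}), with the trial potential $L\phi(\bm{r}/L)$.
If $\mu_B$ denotes the average of $\mu-(\partial_z\phi)(\bm{r}/L)$ over $B$, the result is
\begin{align}
T\ln\Xi&=TS(\Gamma)-\Big\langle H-\mu\sum_i1\Big\rangle\nonumber\\
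&\le\sum_B\Big[TS(\Gamma_B)-\langle H_B-\mu_BN_B\rangle_{\Gamma_B}\Big]+\frac{L^3\|\nabla\phi\|^2}{8\pi}
+C\left[\delta+(s/\ell)^{1/3}+\ell^{-1/4}+\frac{q^{-1}+\ell^{-1/2}}{\delta}\right]L^3 .
\end{align}
Each term of the sum is at most $\ell^3p_{n,\delta}(\mu_B)$, by the Gibbs variational principle.
We let $L\to\infty$, then send the $q$ values of $n$ to infinity, then let $q\to\infty$, and finally $\delta\to0$.
This gives $\limsup J_L\le\Phi[\phi]$.
Such $\phi$ are dense in the norm $\|\nabla\phi\|$, in which $\Phi$ is continuous, so eq.~(\ref{eq:var}) follows.

The same proof applies when $\mu$ is replaced by $\mu+\epsilon g(\bm{r}/L)$ with $g$ smooth.
Choosing in eq.~(\ref{eq:principles}) multiples of a potential with $\partial_z\phi=g$ on $\Omega$, we see that $Y[\rho]=\int g\rho$ satisfies the hypothesis of eq.~(\ref{eq:pert}).
The limit is thus differentiable at $\epsilon=0$.
Since $J_L$ is convex in $\epsilon$, the derivatives converge, that is, $L^{-3}\langle\sum_ig(\bm{r}_i/L)\rangle\to\int g\rho_*$.

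Finally, take a periodic array of cells separated by more than $a$, and occupy each independently with probability $\alpha$ by one particle in a fixed smooth state.
Per cell, the energy and the chemical potential term cost at most $C\alpha$, while the entropy is at least $\alpha\ln(1/\alpha)-C\alpha$.
A small $\alpha$ gives $J>0$.
On the other hand, $0\le p\le Ce^{\beta\mu}$ implies $f(0)=0$ and hence $W[0]=0$.
Therefore $\rho_*\neq0$, which completes the proof of (i).

These results suggest a direct test with polarized dipolar gases~\cite{Lahaye} in box potentials.
Two boxes of the same cross section and different lengths, in equilibrium with the same reservoir, must exert different pressures on their end walls.
The sign of the difference reverses when the polarization is turned from the axial to a transverse direction.
For a spherical box, eq.~(\ref{eq:ball}) predicts that the pressures conjugate to stretching along and across the polarization differ by $(4\pi/5)(N/V)^2$, in units of the squared dipole moment.
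Our proofs concern equilibrium states of hard-core particles in open ensembles, with the limit $L\to\infty$ taken before the piston is moved.
They do not cover finite-size corrections, harmonic traps, or metastable gases.

In conclusion, the violation of the Gibbs-Duhem equation in the polarized dipolar gas has been proved at every positive temperature and every chemical potential, for classical and quantum particles alike.
Its size is given by eq.~(\ref{eq:replica}).
By eq.~(\ref{eq:main}), no relation of any kind fixes $P$ in terms of $T$ and $\mu$ under an axial or a transverse piston.
With a transverse piston, the gas is an extensive system with unscaled physical interactions that reaches a stable equilibrium under completely open conditions.

\end{document}
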